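# An elementary proof of the Dragović–Gajić theorems on the Lagrange bitop

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dragović and Gajić integrated the Lagrange bitop, described its Prym variety, and showed that its hierarchy realizes all equally split double covers of hyperelliptic curves of genus greater than two. We give short proofs of all three of their theorems and of the integration itself. The proofs use no general theory of Prym varieties, Baker–Akhiezer functions or generalized Jacobians.

## 1. Introduction

### 1.1. The system and its curves

The Lagrange bitop [DG0, DG] is the system
$$\dot M=[M,\Omega]+[\Gamma,\chi],\qquad \dot\Gamma=[\Gamma,\Omega]$$
on $so(4)\times so(4)$. Here $M_{kl}=(I_k+I_l)\Omega_{kl}$, with $I_1=I_2=a>0$ and $I_3=I_4=b>0$. The only nonzero entries of the constant matrix $\chi$ above the diagonal are $\chi_{12}$ and $\chi_{34}$, and $|\chi_{12}|\ne|\chi_{34}|$. Put
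$$s=a+b,\qquad c_1=\tfrac i2(\chi_{12}+\chi_{34}),\qquad c_2=\tfrac i2(\chi_{12}-\chi_{34}),\qquad W=\Omega-M/s .$$
Then $c_1c_2\neq0$. The matrix $W$ depends only on $M_{12},M_{34}$ and commutes with $\chi$.

The *bitop hierarchy* consists of the equations
$$\dot L=[L,A],\qquad L=\lambda^Ns\chi+\lambda^{N-1}M+\cdots\in so(4,\mathbb C)[\lambda],\qquad A=\lambda\chi+\Omega, \tag{1}$$
for $N\ge2$. Any other nonzero multiple of $\chi$ as leading coefficient reduces to this one by rescaling $L$. The coefficient of $\lambda^N$ in $[L,A]$ is $s[\chi,W]=0$, so every such $L$ is an admissible initial condition. For $L=\lambda^2s\chi+\lambda M+\Gamma$, equation (1) is the bitop.

The spectral curve is constant along (1). Its equation is
$$\det(L-\mu)=\mu^4+P\mu^2+Q^2=0,\qquad P=\sum_{k<l}L_{kl}^2,\qquad Q=\operatorname{Pf}L .$$
Define
$$f_1=-\tfrac14(P+2Q),\qquad f_2=-\tfrac14(P-2Q),\qquad C_j:\ y_j^2=f_j(\lambda).$$
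The leading term of $f_j$ is $s^2c_j^2\lambda^{2N}$. **We assume that $f_1f_2$ has simple roots.** This is the smoothness of the hyperelliptic quotient curve, which is used throughout [DG].

Let $X$ be the smooth projective model of the spectral curve. Let $\iota$ be its involution $\mu\mapsto-\mu$, with quotient $\pi:X\to Y$. The Prym variety $\Pi$ is the identity component of the kernel of $\operatorname{Nm}=\pi_*:J(X)\to J(Y)$.

Let $\Theta\subset\operatorname{Pic}^{g(X)-1}X$ be the set of effective classes. By Riemann's theorem it is the zero set of the theta function. Put
$$\Pi^+=\{Z:\operatorname{Nm}Z=K_Y,\ h^0(Z)\text{ even}\},\qquad \Pi^-=\{Z:\operatorname{Nm}Z=K_Y,\ h^0(Z)\text{ odd}\}.$$

Let $P_1,\dots,P_4\in X$ be the points over $\lambda=\infty$ at which $\mu/(s\lambda^N)$ equals $-i\chi_{34},\,i\chi_{34},\,-i\chi_{12},\,i\chi_{12}$. Let $V_k$ be the derivative of the Abel map at $P_k$ with respect to $1/\lambda$. By the reciprocity law, $V_k$ is the period vector of the normalized differential of the second kind at $P_k$. Thus
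$$U=i\chi_{34}(V_1-V_2)+i\chi_{12}(V_3-V_4)$$
is the vector (40) of [DG], up to the convention for normalizing periods.

Finally, let $G$ be the spectral projector of $L$ for the eigenvalue $\mu$. We write it in an eigenbasis of $\chi$ ordered like the $P_k$.

### 1.2. The results

**Theorem A** ([DG, Theorem 1]). *The curve $X$ is $C_1\times_{\mathbb P^1}C_2$, and it is the normalization of $Y\times_{\mathbb P^1}C_j$ for $j=1,2$. The projections $\pi_j:X\to C_j$ give an isomorphism*
$$\Phi=\pi_1^*+\pi_2^*:\ J(C_1)\times J(C_2)\longrightarrow\Pi .$$
*The polarization of $J(X)$ restricts to $2\Xi$, where*
$$\Xi=J(C_1)\times\Theta_2+\Theta_1\times J(C_2)$$
*and $\Theta_j$ is the theta divisor of $C_j$. For $N=2$, $J(C_j)$ is the elliptic curve $E_j$ of the classical integration.*

Here $E_j$ is the curve $\dot\rho_j^{\,2}=(\text{cubic in }\rho_j)$ traced by
$$\rho_j=\tfrac14\big[(\Omega_{23}\pm\Omega_{14})^2+(\Omega_{31}\pm\Omega_{24})^2\big];$$
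see [DG, §3]. Upper signs refer to $j=1$ and lower signs to $j=2$.

**Theorem B** (Mumford's relation and [DG, Theorem 2]). *The sets $\Pi^+$ and $\Pi^-\subset\Theta$ are translates of $\Pi$. Let $(k,l)$ be one of $(1,2),(2,1),(3,4),(4,3)$. For every $Z_0\in\Pi^+$ and every $t$,*
$$Z_0+tU+P_k-P_l\in\Pi^-\subset\Theta .$$
*Moreover, the four differentials $G_{kl}\,d\lambda$ are holomorphic at all times.*

Theorem 2 of [DG] asserts the vanishing of the four quotients $\theta(Z_0+tU+P_k-P_l)/\theta(Z_0+tU)$. Its hypothesis is that $Z_0$ "corresponds to the translation of $\Pi$ to $\Pi^-$". This must refer to the argument of the numerator, since for $Z_0\in\Pi^-$ the denominator vanishes identically. It is then equivalent to $Z_0\in\Pi^+$. Theorem C shows that the actual motion satisfies this hypothesis.

**Theorem C** (the integration, [DG, §§5–8]). *For $N=2$, all phase variables and the Baker–Akhiezer function are given by the formulas (6)–(8) below. Let $\mathcal D(t)$ be the class of the pole divisor of the normalized eigenvector of $L$, and let $F=P_1+\dots+P_4$. Then*
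$$\mathcal D(t)-F=Z_0+tU\quad\text{with } Z_0\in\Pi^+ .$$
*This class lies on $\Theta$ exactly at the complex poles of the solution.*

An unramified double cover of a hyperelliptic curve is *equally split* if the curve can be written as $\nu^2=f_1f_2$, with $f_1,f_2$ of the same even degree, so that the cover is obtained by adjoining $\sqrt{f_1}$.

**Theorem D** ([DG, Theorem 3]). *The covers $X\to Y$ arising from the hierarchy are exactly the equally split covers of hyperelliptic curves of genus greater than two.*

### 1.3. Previous proofs and what is new

The proofs in [DG] rest on three theories.

* Theorem A is deduced from the Mumford–Dalalyan decomposition of hyperelliptic Prym varieties [M2, Da], together with a computation of the invariants of two quartics. The shortest proof of that decomposition known to me shows that $\Phi$ is an isogeny. It then obtains degree one from the general theorem that the Prym polarization of an unramified double cover is twice a principal one. See [Fa, Sa] for more on these covers.
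* Theorem B uses Mumford's theorems on the parity of $h^0$ [M1, M2].
* The integration adapts Dubrovin's method [Du]. It requires the divisors of the sixteen entries of $G$, theta functions of genus five, and a generalized Jacobian. The recent paper [DGJ] still refers to [DG] for this integration.

I borrow two ideas. The first is to view an $so(4)$ spectral curve as a fibre product of two $sl_2$ spectral curves, with the tensor product of their line bundles. Bradlow and Schaposnik [BS] do this for Higgs bundles. The second is the classical treatment of a single top, by a rotating frame and by following a zero of an off-diagonal entry of a $2\times2$ Lax matrix; see [M3, GZ]. What we need of both is proved below.

The contribution is a proof that removes all three theories.

* The Prym decomposition follows by lifting loops that lie over a disc. The principal polarization is a consequence and is not assumed.
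* The theta vanishing follows from one linear equivalence, (4). The parity of $h^0$ follows from an exact formula, (5).
* The Baker–Akhiezer function is a tensor product of two explicit genus-one vectors. This also carries out the reduction to elliptic functions whose possibility is noted at the end of [DG, §8].
* The realization in Theorem D, which is asserted without a construction in [DG], is given by a formula.

We use only textbook facts about compact Riemann surfaces and Weierstrass functions, and the splitting of vector bundles on $\mathbb P^1$.

## 2. The spectral curve and Theorem D

Identify the standard basis of $\mathbb R^4$ with the quaternions $\mathbf i,\mathbf j,\mathbf k,1$. For $K\in so(4)$ put
$$K_j=-\tfrac12(k_1\mathbf i+k_2\mathbf j+k_3\mathbf k),\qquad (k_1,k_2,k_3)=(K_{23}\pm K_{14},\ K_{31}\pm K_{24},\ K_{12}\pm K_{34}).$$
Then $K$ acts by $\mathbf x\mapsto K_2\mathbf x-\mathbf xK_1$. Complexify, represent quaternions by $2\times2$ matrices, and use that the $sl_2$-module $\mathbb C^2$ is self-dual. This gives the familiar isomorphism $so(4,\mathbb C)\cong sl_2\oplus sl_2$, acting on $\mathbb C^4=\mathbb C^2\otimes\mathbb C^2$:
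$$K=K_1\otimes1+1\otimes K_2,\qquad K_j=\frac i2\begin{pmatrix}k_3&k_1-ik_2\\k_1+ik_2&-k_3\end{pmatrix}.$$
In particular, $\chi_j=\operatorname{diag}(c_j,-c_j)$ and $W_j$ is diagonal. Since $k_1^2+k_2^2+k_3^2=\sum_{k<l}K_{kl}^2\pm2\operatorname{Pf}K$, we get
$$L_j=\begin{pmatrix}v_j&u_j\\w_j&-v_j\end{pmatrix},\qquad v_j^2+u_jw_j=f_j . \tag{2}$$
The matrices $L$ of (1) correspond exactly to the polynomials with $v_j=sc_j\lambda^N+\cdots$ and $\deg u_j,\deg w_j<N$.

**The curve.** The eigenvalues of $L_j$ are $\pm y_j$, so those of $L$ are $\pm y_1\pm y_2$. The fibre product $C_1\times_{\mathbb P^1}C_2$ is smooth because the two branch sets are disjoint. It is connected because none of $f_1,f_2,f_1f_2$ is a square. It maps onto the spectral curve by $\mu=y_1+y_2$, and this map is birational because $y_1-y_2=(f_1-f_2)/\mu$. Hence it is $X$.

The involution $\iota$ changes the signs of both $y_1$ and $y_2$, and has no fixed points. Its quotient is
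$$Y:\ \nu^2=f_1f_2,\qquad \nu=y_1y_2 .$$
Any two of $y_1,y_2,\nu$ generate the function field of $X$ over $\mathbb C(\lambda)$. So $X$ is also the normalization of $Y\times_{\mathbb P^1}C_j$, which proves the first sentence of Theorem A. The genera are
$$g(C_j)=N-1,\qquad g(Y)=2N-1,\qquad g(X)=4N-3 .$$

**Proof of Theorem D.** We have just seen that $X\to Y$ is equally split. Conversely, take an equally split cover with $\deg f_j=2N$. The condition on the genus means $N\ge2$. Multiplying $f_j$ by a nonzero constant does not change the cover. So we may write $f_j=g_j\tilde g_j$, where both factors have leading term $sc_j\lambda^N$. Put
$$v_j=\tfrac12(g_j+\tilde g_j),\qquad u_j=-w_j=\tfrac12(g_j-\tilde g_j).$$
Then $v_j^2+u_jw_j=f_j$. Thus (2) defines a member $L$ of the hierarchy with the given cover. ∎

*Remark.* Complex matrices are needed in general. If $L$ is real, then $f_j\le0$ on $\mathbb R$, so its simple roots form non-real conjugate pairs. Conversely, in that case we can give $g_j$ and $\tilde g_j$ conjugate roots. Then each $L_j$ is skew-Hermitian for real $\lambda$, so $L$ is real.

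## 3. The Prym variety: Theorem A

Write $F,F_j,F_Y$ for the classes of a fibre of $\lambda$ on $X,C_j,Y$. The equations of the curves give
$$\pi_j^*F_j=F,\qquad \operatorname{Nm}\pi_j^*(\text{point})=F_Y . \tag{3}$$
So $\Phi$ maps into $\Pi$. Both its source and $\Pi$ have dimension $2N-2$, so it suffices to prove that $\Phi$ is injective.

For any curve $C$ we have $J(C)=\operatorname{Hom}(H_1(C,\mathbb Z),\mathbb R/\mathbb Z)$, compatibly with pullback. It is therefore enough to show that
$$(\pi_{1*},\pi_{2*}):H_1(X,\mathbb Z)\to H_1(C_1,\mathbb Z)\oplus H_1(C_2,\mathbb Z)$$
is onto.

Choose a closed topological disc $\Delta\subset\mathbb C$ that contains all roots of $f_1$ in its interior and no root of $f_2$. The part of $C_1$ over $\Delta$ is $C_1$ minus two discs. So every class $\gamma\in H_1(C_1,\mathbb Z)$ is represented by a loop over $\Delta$. A single-valued branch of $\sqrt{f_2}$ on $\Delta$ lifts this loop to a loop on $X$. The projection of the lift to $C_2$ lies in the graph of that branch, which is a disc. Thus $(\gamma,0)$ is in the image. By symmetry the map is onto, and $\Phi$ is an isomorphism.

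The polarization of a Jacobian is the cup product on $H^1$. Each $\pi_j^*$ doubles the cup product, since $\deg\pi_j=2$. The images of $\pi_1^*$ and $\pi_2^*$ are orthogonal, since the automorphism $y_1\mapsto-y_1$ of $X$ acts by $-1$ on the first and by $+1$ on the second. So the polarization of $J(X)$ pulls back to twice the product polarization, that is, to $2\Xi$.

The remaining assertion, $J(C_j)\cong E_j$, is proved in Step 2 of §5. ∎

## 4. The theta divisor: Theorem B

For divisor classes $D_j$ on $C_j$, write $D_1\boxplus D_2=\pi_1^*D_1+\pi_2^*D_2$. By §3, the sets
$$T^-=\{D_1\boxplus D_2:\deg D_j=N-1\},\qquad T^+=\{F+D_1\boxplus D_2:\deg D_j=N-2\}$$
are translates of $\Pi$ in $\operatorname{Pic}^{4N-4}X$.

**The vanishing.** Every class of degree $N-1=g(C_j)$ on $C_j$ is effective. Hence $T^-\subset\Theta$.

For $S\in X$, the divisor $\pi_1(S)\boxplus\pi_2(S)$ consists of $S$ taken twice and the two points obtained from $S$ by changing one sign. Therefore
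$$\pi_1(S)\boxplus\pi_2(S)\ \sim\ F+S-\iota S . \tag{4}$$
It follows that $T^++S-\iota S=T^-$.

Now $P_2=\iota P_1$ and $P_4=\iota P_3$. Hence the differential of $\operatorname{Nm}$ kills $V_1-V_2$ and $V_3-V_4$, so $U$ is tangent to $\Pi$. For $Z_0\in T^+$ and the four pairs $(k,l)$, we conclude that
$$Z_0+tU+P_k-P_l\in T^-\subset\Theta .$$

**The differentials.** The projector is
$$G=\tfrac14(1+L_1/y_1)\otimes(1+L_2/y_2).$$
The four entries in question join opposite eigenvalues of $\chi$, so they are off-diagonal in both factors. Up to constants, the four differentials are
$$\frac{u_1u_2\,d\lambda}{\nu},\qquad\frac{u_1w_2\,d\lambda}{\nu},\qquad\frac{w_1u_2\,d\lambda}{\nu},\qquad\frac{w_1w_2\,d\lambda}{\nu}.$$
The polynomials in the numerators have degree at most $2N-2=g(Y)-1$. So these differentials are holomorphic on $Y$, and hence on $X$.

It remains to check that $T^\pm$ are the sets $\Pi^\pm$ of §1.

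**The inclusions $T^\pm\subset\Pi^\pm$.** By (3), every $Z\in T^\pm$ has norm $(2N-2)F_Y=K_Y$. The rank-two bundle $\lambda_*\mathcal O(D_j)$ on $\mathbb P^1$ has degree $d=\deg D_j-N$, by Riemann–Roch. So it splits as
$$\mathcal O\big(\tfrac{d+n_j}2\big)\oplus\mathcal O\big(\tfrac{d-n_j}2\big),\qquad n_j\ge0 .$$
On $T^-$ we have $d=-1$, so both $n_j$ are odd. On $T^+$ we have $d=-2$, so $n_j=2h^0(D_j)$ is even.

Since $X$ is the fibre product,
$$\lambda_*\mathcal O(D_1\boxplus D_2)=\lambda_*\mathcal O(D_1)\otimes\lambda_*\mathcal O(D_2),$$
and adding $F$ twists this bundle by $\mathcal O(1)$. In both cases $\lambda_*\mathcal O(Z)$ is therefore the sum of four line bundles of degrees $-1+\frac12(\pm n_1\pm n_2)$. Counting sections gives
$$h^0(Z)=\tfrac12(n_1+n_2)+\tfrac12|n_1-n_2|=\max(n_1,n_2). \tag{5}$$
This number is odd on $T^-$ and even on $T^+$.

**Every class of norm $K_Y$ lies in $T^+\cup T^-$.** Write such a class as $Z=Z'+2\alpha$, with $Z'\in T^-$ and $\alpha\in J(X)$. Then
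$$2\alpha=(\alpha-\iota\alpha)+\pi^*\operatorname{Nm}\alpha,\qquad 2\operatorname{Nm}\alpha=0 .$$
The term $\alpha-\iota\alpha$ lies in $\Pi$, which is the image of $\Phi$. The class $\operatorname{Nm}\alpha$ is 2-torsion on a hyperelliptic curve, so it is an integer combination of Weierstrass points. The preimage in $X$ of the Weierstrass point over a root of $f_j$ is $\pi_j^*$ of a point of $C_j$.

Hence $Z=D_1\boxplus D_2$ with $\deg D_1+\deg D_2=2N-2$. Using $\pi_1^*F_1=\pi_2^*F_2=F$, we can bring the degrees to $(N-1,N-1)$ or to $(N,N-2)$. So $Z\in T^-$ or $Z\in T^+$. Thus $T^\pm=\Pi^\pm$. ∎

## 5. The integration: Theorem C

Let $N=2$. We have $\dot M=[M,W]+[\Gamma,\chi]$, and $W_j,\chi_j$ are diagonal. So the diagonal of each $M_j$ is constant. Hence $M_{12}$, $M_{34}$ and $W$ are constant.

### 5.1. The formulas

Fix $j$, and omit it from the notation introduced in this paragraph. Put $x=c_j\lambda$ and $y=c_jy_j/s$. The curve $C_j$ becomes
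$$y^2=f(x)=(x^2+hx+\ell)^2+(\text{terms of degree}\le1),$$
which defines the constants $h$ and $\ell$. At its two points at infinity $\infty_\pm$ we have
$$y=\pm(x^2+hx+\ell)+O(1/x).$$
Identify $C_j$ with $\mathbb C/\Lambda$ by $z=\int_{\infty_+}dx/(2y)$, and let $z=-\delta$ represent $\infty_-$. Let $\wp,\zeta,\sigma$ be the Weierstrass functions of $\Lambda$, and put $\kappa=-h-\zeta(\delta)$.

We claim that there are constants $t_0$ and $\beta\ne0$ such that, with $\tau=t+t_0$ and
$$p=\beta e^{\kappa t}\frac{\sigma(\tau+\delta)}{\sigma(\tau)\sigma(\delta)},\qquad q=-\beta^{-1}e^{-\kappa t}\frac{\sigma(\tau-\delta)}{\sigma(\tau)\sigma(\delta)},\qquad r=\ell-\frac{pq}2, \tag{6}$$
the solution is
$$M_j=s\,e^{-tW_j}\begin{pmatrix}h&p\\q&-h\end{pmatrix}e^{tW_j},\qquad \Gamma_j=\frac s{c_j}\,e^{-tW_j}\begin{pmatrix}r&-\dot p/2\\\dot q/2&-r\end{pmatrix}e^{tW_j}. \tag{7}$$
Furthermore, the equations $L\Psi=\mu\Psi$ and $\dot\Psi=-A\Psi$ are solved by
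$$\Psi=e^{-tW}(\psi_1\otimes\psi_2),\qquad 
\psi_j=\frac{e^{t(x+\zeta(z))}}{\sigma(\tau)}\begin{pmatrix}\sigma(z-\tau)/\sigma(z)\\[3pt]\beta^{-1}e^{-\kappa t}\,\sigma(z+\delta-\tau)/\sigma(z+\delta)\end{pmatrix}. \tag{8}$$
Such a solution is unique up to a factor independent of $t$. The normalized Baker–Akhiezer function of [DG, (33)] is $\Psi$, written in the basis used there and divided by the sum of its components at the initial time.

### 5.2. Proof

Put
$$\mathcal L=\frac{c_j}s\,e^{tW_j}L_je^{-tW_j},\qquad \mathcal A=e^{tW_j}(A_j-W_j)e^{-tW_j}.$$
Then $\dot{\mathcal L}=[\mathcal L,\mathcal A]$. Since $A-W=\lambda\chi+M/s$, these matrices have the form
$$\mathcal L=\begin{pmatrix}v&u\\w&-v\end{pmatrix}=\begin{pmatrix}x^2+hx+r&px+\tilde p\\qx+\tilde q&-x^2-hx-r\end{pmatrix},\qquad \mathcal A=\begin{pmatrix}x+h&p\\q&-x-h\end{pmatrix},$$
with $v^2+uw=f$. The Lax equation reads
$$\dot v=qu-pw,\qquad \dot u=2pv-2(x+h)u,\qquad \dot w=2(x+h)w-2qv . \tag{9}$$
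The coefficients of $x$ in the last two equations give $\dot p=-2\tilde p$ and $\dot q=2\tilde q$. The coefficient of $x^2$ in $f$ gives $r=\ell-pq/2$. This proves (7), and it remains to find $p$ and $q$.

If $p\equiv0$, then $u\equiv0$ and $f=v^2$, which is excluded. So we may work on a time interval where $p\neq0$. The resulting identities extend by analytic continuation.

**Step 1: the motion is linear.** Write $u=p(x-\xi)$, so that $\dot p/p=2\xi$, and put $\eta=-v(\xi)$. Then $(\xi,\eta)$ lies on the curve. Evaluating (9) at $x=\xi$ gives
$$\dot\xi=2\eta,\qquad \dot\eta=pw(\xi)+2v(\xi)v'(\xi)=f'(\xi).$$
This is the vector field $d/dz$. Hence $(\xi,\eta)$ is the point $z=\tau=t+t_0$ for some $t_0$.

**Step 2: $p$, $q$ and the curve $E_j$.** Near $\infty_\pm$ we have $dx/dz=\pm2(x^2+hx)+O(1)$. So $2x=-1/z-h+O(z)$ at $z=0$, and $2x$ has a simple pole of residue $1$ at $z=-\delta$. It has no other poles, so
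$$2x=\zeta(z+\delta)-\zeta(z)+\kappa . \tag{10}$$
Integrating $\dot p/p=2x(\tau)$ gives the formula for $p$ in (6).

The function $2(y+x^2+hx+\ell)$ vanishes at $\infty_-$. Its only pole is at $\infty_+$, where it is asymptotic to $4x^2\sim z^{-2}$. So it equals $\wp(z)-\wp(\delta)$. Its value at $(\xi,\eta)$ is $2(\ell-r)=pq$. Therefore
$$pq=\wp(\tau)-\wp(\delta)=-\frac{\sigma(\tau+\delta)\sigma(\tau-\delta)}{\sigma(\tau)^2\sigma(\delta)^2},$$
which gives the formula for $q$.

By §2, the product of the off-diagonal entries of $\Omega_j$ is $-\rho_j$. By (7), it is also $pq$. So $\rho_j=\wp(\delta)-\wp(t+t_0)$. The curve $E_j$ traced by $(\rho_j,\dot\rho_j)$ is thus the Weierstrass cubic of $\Lambda$, up to an affine change of coordinates. Hence $E_j\cong\mathbb C/\Lambda=J(C_j)$, which completes Theorem A.

**Step 3: the eigenvector.** The vector $(1,\phi)^T$ with $\phi=(y-v)/u$ is an eigenvector of $\mathcal L$ with eigenvalue $y$. Take $t$ generic, so that $\eta\neq0$. Then $p\phi=(y-v)/(x-\xi)$ vanishes at $z=0$. Its only poles are simple ones at $z=\tau$, with residue $1$, and at $z=-\delta$. These properties determine an elliptic function uniquely, so
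$$p\phi=\zeta(z-\tau)-\zeta(z+\delta)+\zeta(\tau)+\zeta(\delta)
=\frac{\sigma(\tau+\delta)\,\sigma(z)\,\sigma(z+\delta-\tau)}{\sigma(\tau)\,\sigma(\delta)\,\sigma(z-\tau)\,\sigma(z+\delta)} .$$

The second expression shows that $\psi_j$ in (8) is proportional to $(1,\phi)^T$. By the first expression and (10), the logarithmic time derivative of its first component is
$$x+\zeta(z)-\zeta(z-\tau)-\zeta(\tau)=-(x+h)-p\phi .$$
So $\dot\psi_j+\mathcal A\psi_j$ has first component zero. By the Lax equation, this vector is again a multiple of $(1,\phi)^T$. It therefore vanishes. Taking the tensor product and undoing the rotation proves (8).

**Step 4: the motion on the Prym variety.** The class $\mathcal D(t)$ is the pullback of the hyperplane class by the eigenvector map $X\to\mathbb P^3$. This map is $(1,\phi_1)\otimes(1,\phi_2)$. The pole divisor of $\phi_j$ is $[\tau_j]+[-\delta_j]$, whose class is $F_j+[\tau_j]-[0]$. Hence, for generic $t$ and then for all $t$ by continuity,
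$$\mathcal D(t)-F=F+\Phi(\tau_1,\tau_2)\in T^+=\Pi^+ .$$
By (5), this class lies on $\Theta$ exactly when $\tau_1\in\Lambda_1$ or $\tau_2\in\Lambda_2$. These are the poles of (6).

It remains to identify the velocity $d\Phi(1,1)$ with $U$. On $C_j$ we have $dz/d(1/\lambda)=\mp1/(2c_j)$ at $\infty_\pm$. Also $P_1=(\infty_-,\infty_+)$ and $P_3=(\infty_-,\infty_-)$. Differentiating (4) at these two points gives
$$V_1-V_2=d\Phi\Big(\frac1{2c_1},-\frac1{2c_2}\Big),\qquad V_3-V_4=d\Phi\Big(\frac1{2c_1},\frac1{2c_2}\Big).$$
Since $i\chi_{34}=c_1-c_2$ and $i\chi_{12}=c_1+c_2$, we get $U=d\Phi(1,1)$. ∎
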